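# The discrete Jordan curve theorem for hypermaps of every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dufourd proved that breaking a planar hypermap along a ring of faces adds exactly one component. We determine what replaces rings in every genus. A system of links has a *face digraph*, which for a ring is a directed cycle. We call it a *Jordan system* if its break cuts a component into two parts, with the first dart of every link in one part and the second dart in the other. We prove that a digraph is the face digraph of a Jordan system in genus g if and only if it is balanced and g ≥ β − 1 − ν. Here β is its cycle rank and ν is an explicit linear matroid parity number, computable in polynomial time. For 6-edge-connected digraphs the condition becomes g ≥ ⌊β/2⌋, and 6 cannot be replaced by 4. If the directions are not prescribed, the problem is NP-complete, even for 4-regular 4-edge-connected graphs. The main step determines the maximum genus of an orientable directed embedding of an arbitrary Eulerian digraph.

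## 1. Introduction

### 1.1 Setting

Graphs and digraphs are finite and may have loops and parallel edges. Permutations compose from right to left.

A *hypermap* M = (D, α, σ) is a finite set of darts with two permutations. Its edges, vertices and faces are the cycles of α, σ and φ = σ⁻¹α⁻¹. Its components are the orbits of ⟨α, σ⟩. If these number e, v, f and c, the genus g is defined by

v + e + f − |D| = 2c − 2g.

It is a nonnegative integer [5], and M is *planar* if g = 0.

A **link system** R consists of n ≥ 1 ordered pairs (yᵢ, y′ᵢ) of darts such that:

- the 2n darts are distinct;
- the two darts of each pair lie in one edge;
- no two pairs lie in the same edge and interlace in its cyclic order.

Put Y = {yᵢ}, Y′ = {y′ᵢ}, S = Y ∪ Y′ and τ = ∏(yᵢ y′ᵢ). The **break** of M along R is M′ = (D, τα, σ), as in [5]. It has c′ components and genus g′.

The **face digraph** Γ of R has a vertex for each face meeting S, and for each i an arc from the face of yᵢ to the face of y′ᵢ. We regard S as its set of half-arcs, with tails Y and heads Y′. Dufourd's *rings* are the link systems whose pairs lie in distinct edges and whose face digraph is a directed cycle.

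We call R a **Jordan system** if Y lies in one component of M′ and Y′ lies in another. This expresses both conclusions of the classical theorem: there are two sides, and the whole curve borders each. Up to the order within pairs, Jordan systems are exactly the minimal link systems with c′ > c (Lemma 6).

Throughout, Γ is a digraph with at least one arc and no isolated vertex. It has n arcs, p vertices, κ components and cycle rank β = n − p + κ. The involution τ exchanges the two halves of each arc. Connectivity and spanning trees always refer to the underlying undirected graph. Γ is *balanced* if indegree equals outdegree at every vertex.

A *rotation* of Γ is a permutation ρ of the half-arcs whose cycles are the sets of half-arcs at the vertices. Its *boundary cycles* are the cycles of ρτ. If there are b of them, its genus is

h(ρ) = (β + κ − b)/2.

Let γ and γ_M be the least and greatest genus of a rotation. A rotation is *alternating* if it exchanges tails and heads. Alternating rotations exist exactly when Γ is balanced, and they describe the orientable *directed embeddings* of [2]. A link system induces a rotation of its face digraph, namely the first-return map of φ to S.

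### 1.2 Best previous results

**Genus zero.** Dufourd [5, 6] proved in Coq that c′ = c + 1 for a ring in a planar hypermap. Related combinatorial Jordan theorems are due to Tutte [19], Stahl [18], and Vince and Little [20].

**Systems that do not separate.** Bonnington and Little [3] proved a combinatorial version of the theorem that the first Betti number of a surface is the largest number of closed curves that do not divide it. Škoviera [17] determined which graphs embed in a given surface with connected complement. For a connected graph and orientable genus g, the condition is g ≥ β − γ_M.

**Systems that separate minimally.** Aagaard and Veerman [1] gave the criterion for a graph *with a given rotation* to be a minimal separating set in genus g. By computer search they classified the graphs that occur for g ≤ 5.

Optimising over rotations is a maximum genus problem for directed embeddings. Solutions were known for special classes.

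- Geelen, Iwata and Murota [12] gave a polynomial algorithm deciding whether a digraph with all indegrees and outdegrees 2 has a directed embedding with two faces. Such embeddings are called *bi-eulerian*.
- Directed embeddings with at most three faces exist for regular tournaments (Bonnington, Conder, Morton and McKenna [2]).
- Ellingham and Ellis-Monaghan proved the same for Eulerian digraphs with all total degrees 2 mod 4, with some extensions [7]. They also proved it when every vertex has at least (4p+2)/5 neighbours [8].

The results in the last two items also allow one face to be prescribed. We do not treat that refinement.

### 1.3 Results

The first theorem removes planarity and the ring conditions from Dufourd's theorem.

**Theorem 1.** Let R be a link system in a hypermap of genus g, with face digraph Γ and induced rotation of genus h.

(a) We have c′ − c = β − h − (g − g′) and 0 ≤ c′ − c ≤ β − 2h. In particular, if g = 0 then c′ = c + β and g′ = 0.

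(b) If the induced rotation is alternating, has two boundary cycles, and has genus h = g, then R is a Jordan system.

(c) For fixed Γ and g, the values of c′ − c that occur are exactly the integers k with

max{0, β − 2g, β − γ_M − g} ≤ k ≤ β − 2γ.

Dufourd's theorem is the case of (a), or of (b), in which g = 0 and Γ is a directed cycle. Theorem 1 is elementary, and the case k = 0 of (c) is the hypermap form of Škoviera's theorem. **The main new results are Theorems 2–4.**

Let Z be the β-dimensional space of complex circulations on Γ. A **difference at v** is a linear form z ↦ z(a) − z(a′) on Z, where the arcs a and a′ both leave v or both enter v. A **couple** is a pair of differences at the same vertex, possibly equal. Let **ν(Γ)** be the largest t for which there are t couples whose 2t forms are linearly independent. Put

j(Γ) = β − 1 − ν(Γ).

**Theorem 2 (Jordan systems in every genus).**

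(a) Γ is the face digraph of a Jordan system in some hypermap of genus g if and only if Γ is balanced and g ≥ j(Γ).

(b) If Γ is balanced, the greatest genus of an alternating rotation of Γ is ν(Γ).

(c) ν(Γ) and j(Γ) can be computed in polynomial time.

If Γ is balanced, every difference vanishes on the constant circulation. Hence 2ν ≤ β − 1 and j ≥ ⌊β/2⌋. In particular j = 0 only for a directed cycle. With Theorem 1(b), this shows that a link system in a planar hypermap is a Jordan system exactly when its face digraph is a directed cycle.

**Theorem 3 (closed formula).** Let Γ be connected and balanced. Then

0 ≤ β − 1 − 2ν(Γ) ≤ max_B (3κ(Γ − B) − |B|) − 2,

where B ranges over sets of arcs and κ(Γ − B) counts all components, including isolated vertices. If Γ has three arc-disjoint spanning trees, in particular if it is 6-edge-connected, then

j(Γ) = ⌊β/2⌋,

and Γ has an orientable directed embedding with at most three faces. This conclusion fails for some 4-edge-connected balanced digraphs.

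Cuts in a balanced digraph have even size, so the connectivity threshold is sharp.

**Theorem 4 (unprescribed directions).** Given a 4-regular 4-edge-connected graph with an even number p of vertices, it is NP-complete to decide whether some orientation of it is the face digraph of a Jordan system in genus p/2. Equivalently, it is NP-complete to decide whether it has an orientable bi-eulerian embedding.

Theorem 2(b,c) is a directed counterpart of the maximum genus algorithm of Furst, Gross and McGeoch [10], which also uses matroid parity. Theorem 3 is a counterpart of the theorem of Jungerman and Xuong [13, 21] that a graph with two edge-disjoint spanning trees has an orientable cellular embedding with at most two faces. The connection between skew forms and matroid parity is due to Lovász (see [16, Ch. 43]). The new ingredient in the proof of Theorem 2 is Lemma 9. Unlike those of [5, 6], our proofs are not machine-checked.

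## 2. Counting components

**Lemma 5.** The components of M arise from those of M′ by merging the components of yᵢ and y′ᵢ for every i. Each boundary cycle of the induced rotation lies in one component of M′. Moreover M′ has e + n edges and f − p + b faces.

*Proof.* The permutation τ preserves every cycle of α. So ⟨α, σ⟩ has the same orbits as ⟨α, σ, τ⟩ = ⟨τα, σ, τ⟩. This is the first claim.

The face permutation of M′ is φτ, and its first-return map to S is ρτ. Thus the p faces meeting S are replaced by b faces, one for each boundary cycle. The other faces are unchanged.

Finally, apply the transpositions of τ one at a time. Each splits an edge into two cyclic intervals. Since no pairs interlace, every remaining pair still lies in one edge, and the remaining pairs still do not interlace. So each transposition adds one edge. ∎

**Lemma 6.** A Jordan system has c′ = c + 1. A link system is inclusion-minimal with c′ > c if and only if it becomes a Jordan system when some of its pairs are reversed.

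*Proof.* The first claim follows from Lemma 5.

For R₀ ⊊ R, the pairs of R ∖ R₀ form a link system in the break along R₀, and breaking along them gives M′. So the components of the break along R₀ arise from those of M′ by merging along R ∖ R₀.

Thus R is minimal exactly when merging along any one pair has the same nontrivial effect as merging along all pairs. This says that all pairs join the same two distinct components of M′. ∎

**Lemma 7.** Take a rotation ρ of Γ, a partition of its boundary cycles into classes, and an integer t ≥ 0. There is a link system in some hypermap, with face digraph Γ and induced rotation ρ, such that g′ = t and the components of M′ correspond bijectively to the classes.

*Proof.* We first build the edge and face permutations α′ and φ′ of M′, and put σ = (φ′α′)⁻¹. Start on the set S of half-arcs with α′ = 1 and φ′ = ρτ.

For each class, insert one new dart into each of its cycles, and let these new darts form one cycle of α′. The class is now a component. Suppose it has q cycles and s old darts. Then it has s + q darts, s + 1 edges and q faces. It has one vertex, because multiplication by α′ joins the q cycles of φ′ into one. Its Euler characteristic is therefore 2.

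To raise the genus by one, insert four new darts u₁, u₂, u₃, u₄ consecutively into a cycle of φ′, and add (u₁ u₃)(u₂ u₄) to α′. This inserts u₁, u₄, u₃, u₂ consecutively into a cycle of φ′α′. So it adds four darts, two edges, and no vertex or face. Do this t times.

Put α = τα′. The two halves of each arc form an edge of M = (D, α, σ). So they give a link system, and its break is M′. The face permutation of M is φ′τ, whose first-return map to S is ρ. ∎

**Proof of Theorem 1.** Write k = c′ − c.

(a) By Lemma 5, the break changes the Euler characteristic by n − p + b = 2β − 2h. This change also equals 2k + 2(g − g′), which gives the identity.

Lemma 5 gives k ≥ 0. A component of Γ with b₀ boundary cycles meets at most b₀ components of M′. Merging along its arcs therefore removes at most b₀ − 1 components. Summing gives k ≤ b − κ = β − 2h.

Combining this with the identity gives h + g′ ≤ g. So g = 0 forces h = g′ = 0 and k = β.

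(b) For an alternating rotation, ρτ preserves Y and Y′. So the two boundary cycles are Y and Y′, and κ = 1. By Lemma 5, each of Y and Y′ lies in one component of M′. By (a), k = β − 2h + g′ = 1 + g′ > 0, so these two components are distinct.

(c) The bounds follow from (a), from g′ ≥ 0, and from γ ≤ h ≤ min(g, γ_M).

Conversely, let k satisfy them, and put h = min(γ_M, ⌊(β − k)/2⌋). Then

γ ≤ h ≤ γ_M,  k ≤ β − 2h,  t := g − (β − h − k) ≥ 0.

Duke's interpolation theorem [4] says that the genera of the rotations of a connected graph form an interval of integers. Applying it to each component gives a rotation of Γ of genus h.

Since k ≤ b − κ, we can partition its boundary cycles into k + 1 classes, one of which meets every component of Γ. Apply Lemma 7 with this partition and this t. The half-arcs of each component of Γ lie in one component of M, so M is connected. Hence c′ − c = k, and by (a) the genus of M is β − h − k + t = g. ∎

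## 3. Proof of Theorem 2

### 3.1 Genus as a rank

Let ρ be a cyclic permutation of a finite set H. Let W(H) be the space of functions H → ℂ with sum zero. Each x ∈ W(H) has a *potential* P with P∘ρ − P = x, unique up to a constant. Define

ω_ρ(x, x′) = Σ_{s∈H} (P(s) + P(ρs)) x′(s).

This does not depend on the constant. Numbering H in cyclic order and taking Pᵢ = x₀ + … + xᵢ₋₁ gives

ω_ρ(x, x′) = Σ_{i<l} (xᵢ x′ₗ − xₗ x′ᵢ).

So ω_ρ is a skew form.

Identify a circulation z ∈ Z with the function x on half-arcs that equals z(a) on the tail of a and −z(a) on its head. Then Z consists of the functions x with x∘τ = −x whose sum over the set H_v of half-arcs at each vertex v is zero. Let π_v : Z → W(H_v) be restriction. For a rotation ρ with cycles ρ_v, put

Ω_ρ = Σ_v π_v^* ω_{ρ_v}.

Up to a scalar, this is the classical intersection form of the embedding. We include a direct proof of the fact we need.

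**Lemma 8.** The rank of Ω_ρ is 2h(ρ).

*Proof.* Let x ∈ Z. Choose a potential at every vertex, giving a function P on all half-arcs, and put Q = P + P∘ρ. Then

Ω_ρ(x, x′) = Σ_{y∈Y} (Q(y) − Q(τy)) x′(y).

A function on arcs is orthogonal to all circulations exactly when it has the form θ(tail vertex) − θ(head vertex), for some function θ on vertices. We may subtract θ(v)/2 from P on H_v. So x lies in the radical exactly when P can be chosen with Q∘τ = Q.

Now Q(s) = 2P(ρs) − x(s) and Q(τs) = 2P(τs) − x(s). So Q∘τ = Q is equivalent to P∘ρ = P∘τ, that is, to P being constant on boundary cycles.

For any P constant on boundary cycles, P∘ρ − P = P∘τ − P is a circulation. It is zero exactly when P is constant on the components of Γ. So the radical has dimension b − κ, and the rank is β − b + κ = 2h(ρ). ∎

### 3.2 A spanning lemma

Regard a skew form ω as an element of degree two in the exterior algebra of the dual space, and write exp ω = Σ_t ωᵗ/t!. We use three standard facts.

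- The value of ωᵗ/t! on 2t vectors is the Pfaffian of their Gram matrix under ω.
- The highest degree occurring in exp ω is the rank of ω.
- exp(ω + ω′) = exp ω ∧ exp ω′.

Let H = H⁺ ⊔ H⁻ with |H⁺| = |H⁻| = d ≥ 1. Let u ∈ W(H) equal 1 on H⁺ and −1 on H⁻. Extending functions by zero, we have

W(H) = ℂu ⊕ W(H⁺) ⊕ W(H⁻).

Let U⁺ ⊂ W(H)^* be spanned by the forms x ↦ x(s) − x(s′) with s, s′ ∈ H⁺, and define U⁻ likewise. Then U = U⁺ ⊕ U⁻ is the annihilator of u. Also U⁺ vanishes on W(H⁻), and U⁻ vanishes on W(H⁺).

Call a cyclic permutation ρ of H alternating if it exchanges H⁺ and H⁻. For such ρ, the indicator of H⁻ is a potential P of u, and P + P∘ρ = 1. So ω_ρ(u, ·) = 0, which means that ω_ρ ∈ Λ²U.

**Lemma 9.** As ρ ranges over the alternating cyclic permutations of H, the elements exp ω_ρ span the whole even part of the exterior algebra ΛU.

*Proof.* The group G = Sym(H⁺) × Sym(H⁻) permutes these elements. So their span is a G-submodule of

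Λ^{even}U = ⊕ ΛⁱU⁺ ⊗ ΛˡU⁻  (0 ≤ i, l ≤ d − 1, i + l even).

The spaces U⁺ and U⁻ are the standard representations of the two factors of G. The exterior powers Λ⁰, …, Λ^{d−1} of the standard representation are the irreducible representations indexed by the d hook partitions [9, Prop. 3.12 and Ex. 4.6]. So the displayed summands are irreducible and pairwise non-isomorphic, and every submodule is a sum of some of them.

It therefore suffices to show, for each (i, l), that some exp ω_ρ has a nonzero component in that summand. For this it is enough to find i vectors of W(H⁺) and l vectors of W(H⁻) with nonzero Pfaffian under ω_ρ. Indeed, the other summands of degree i + l vanish on such a list.

By symmetry assume i ≥ l. Take any alternating ρ and number H in its cyclic order as 0, …, 2d − 1, with H⁺ even. Let δ_r be the indicator of r, and put

w_r = δ_r − δ_{r+2}  (0 ≤ r ≤ 2d − 3).

Then w_r lies in W(H⁺) for even r and in W(H⁻) for odd r. It has potential δ_{r+1} + δ_{r+2}, so

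ω_ρ(w_r, x) = x_r + 2x_{r+1} + x_{r+2}.

Hence

ω_ρ(w_r, w_{r+1}) = 2,  ω_ρ(w_r, w_{r+2}) = 1,  ω_ρ(w_r, w_s) = 0 for s ≥ r + 3.

Let F(i, l) be the Pfaffian of w₀, w₂, …, w_{2i−2} and w₁, w₃, …, w_{2l−1}, listed in increasing order of index.

If i ≥ l + 2, the last vector w_{2i−2} pairs nontrivially with only one vector of the list, namely w_{2i−4}. So F(i, l) = F(i − 2, l). Since i − l is even, it remains to consider F_l = F(l, l), the Pfaffian of w₀, w₁, …, w_{2l−1}.

We have F₀ = 1 and F₁ = 2. For l ≥ 2, expand along w₀. Pairing w₀ with w₁ contributes 2F_{l−1}. Pairing w₀ with w₂ forces w₁ to pair with w₃, and contributes −F_{l−2}. Thus F_l = 2F_{l−1} − F_{l−2}, and F_l = l + 1 ≠ 0. ∎

### 3.3 Completing the proof

**Proof of Theorem 2(b).** At each vertex v, let H⁺ be the tails and H⁻ the heads. Write U_v for the resulting space U. Its spanning forms pull back under π_v to the differences at v. For every alternating rotation ρ,

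exp Ω_ρ = ⋀_v π_v^*(exp ω_{ρ_v}).

Let L ⊂ ΛZ^* be the span of these elements. By Lemma 8, the highest degree occurring in L is twice the greatest genus of an alternating rotation.

The cycles ρ_v can be chosen independently, and the wedge product is multilinear. By Lemma 9, L is therefore spanned by all products ⋀_v π_v^* ξ_v with ξ_v ∈ Λ^{even}U_v. Equivalently, L is spanned by the products

(λ₁ ∧ μ₁) ∧ … ∧ (λ_t ∧ μ_t),  t ≥ 0,

in which each (λᵢ, μᵢ) is a couple. Such a product is nonzero exactly when its 2t forms are independent. So the highest degree occurring in L is 2ν(Γ). ∎

**Proof of Theorem 2(a).** Let R be a Jordan system with induced rotation ρ. By Lemma 5, no boundary cycle meets both Y and Y′. So ρτ preserves Y and Y′. Hence ρ is alternating and Γ is balanced. Since c′ − c = 1, Theorem 1(a) and part (b) give

g = β − 1 − h(ρ) + g′ ≥ j(Γ).

Conversely, let Γ be balanced and g ≥ j(Γ). By (b), there is an alternating rotation of genus ν(Γ). Apply Lemma 7 with t = g − j(Γ) and two classes: the boundary cycles in Y and those in Y′. The result is a Jordan system, and by Theorem 1(a) its hypermap has genus g. ∎

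**Proof of Theorem 2(c).** There are O(n⁴) couples. In a basis of fundamental cycles of Z, each difference is an integer vector with entries of absolute value at most 2. Computing ν is thus an instance of linear matroid parity, which Lovász's algorithm solves in polynomial time [16, Ch. 43].

To avoid any question about the size of intermediate numbers, run the algorithm modulo each of the first ⌈β log₂(2β)⌉ + 1 primes and take the largest answer. (If β = 0, then ν = 0.) Independence modulo a prime implies independence over ℂ. Conversely, a nonzero minor has absolute value at most (2β)^β, so it stays nonzero modulo one of these primes. ∎

## 4. Proof of Theorem 3

We use the following half of Lovász's min–max theorem.

**Matroid parity theorem** ([14]; [16, Ch. 43]). Take a finite family of pairs of vectors in a vector space E. Let ν be the largest number of pairs whose 2ν vectors are independent. Then there are a subspace K ⊂ E and a partition of the family such that

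ν = dim K + Σᵢ ⌊(dim Aᵢ)/2⌋,

where Aᵢ ⊂ E/K is spanned by the vectors in the i-th part.

Dependent pairs may be allowed in the family, since as singleton parts they contribute zero.

We have already seen that 2ν ≤ β − 1. For the other bound, apply the theorem to the family of all couples in E = Z^*. Let Z₀ ⊂ Z be the annihilator of K. Then dim K = β − dim Z₀, and E/K is the dual of Z₀.

**Step 1: pass to a partition of the vertices.** If Aᵢ ∩ Aₗ ≠ 0 for two different parts, merge them. This does not increase the sum, because

⌊(a + a′ − 1)/2⌋ ≤ ⌊a/2⌋ + ⌊a′/2⌋

for all integers a and a′. Repeat until the spaces Aᵢ meet pairwise in zero.

Call a difference *live* if it is nonzero on Z₀. Two couples sharing a live difference now lie in the same part. Any two differences at a vertex form a couple. So all couples at v that contain a live difference lie in one part. Hence all differences at v, restricted to Z₀, lie in a single Aᵢ.

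Assign v to such an index i, and discard the indices that receive no vertex. This partitions the vertices into nonempty sets X₁, …, X_m. With aᵢ = dim Aᵢ, we have

2ν ≥ 2β − 2 dim Z₀ + Σ aᵢ − m.  (1)

**Step 2: bound dim Z₀.** We use the following notation.

- B is the set of arcs joining different sets Xᵢ.
- Bᵢ is the set of arcs of B with an end in Xᵢ.
- Eᵢ is the set of arcs with both ends in Xᵢ.
- κᵢ is the number of components of (Xᵢ, Eᵢ), and C = Σ κᵢ = κ(Γ − B). Thus C ≥ m.
- For a set F of arcs, r(F) is the dimension of the space of restrictions to F of elements of Z₀.

If all differences at v vanish on a circulation, it is constant on the arcs entering v and constant on those leaving v. The two constants agree because Γ is balanced. So a circulation in Z₀ that is killed by Aᵢ is constant on the arcs touching any one component of (Xᵢ, Eᵢ). Hence

r(Eᵢ ∪ Bᵢ) ≤ aᵢ + κᵢ.  (2)

Choose r(B) arcs of B whose coordinate forms are independent on Z₀. Each lies in exactly two of the sets Bᵢ. Hence

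2r(B) ≤ Σ r(Bᵢ).  (3)

Put tᵢ = r(Eᵢ ∪ Bᵢ) − r(Bᵢ). This is the dimension of the space of those restrictions to Eᵢ ∪ Bᵢ that vanish on Bᵢ. They are circulations of (Xᵢ, Eᵢ), so tᵢ ≤ |Eᵢ| − |Xᵢ| + κᵢ. Since n − p = β − 1, summing gives

Σ tᵢ ≤ β − 1 − |B| + C.  (4)

An element of Z₀ that vanishes on B is determined by its restrictions to the sets Eᵢ. So dim Z₀ ≤ r(B) + Σ tᵢ. Using (3), and then (2) and (4), we obtain

2 dim Z₀ ≤ Σ (r(Bᵢ) + tᵢ) + Σ tᵢ ≤ Σ aᵢ + β − 1 − |B| + 2C.

**Step 3: conclude.** Substitute this into (1) and use m ≤ C. The result is

2ν ≥ β + 1 + |B| − 3C,

which is the stated bound.

If Γ has three arc-disjoint spanning trees, each of them contains at least C − 1 arcs of B. So |B| ≥ 3C − 3 and 2ν ≥ β − 2. Hence ν = ⌊(β − 1)/2⌋ and j = ⌊β/2⌋. By Theorem 2(b), some alternating rotation has β + 1 − 2ν ≤ 3 boundary cycles.

By the theorem of Nash-Williams and Tutte [15], every 2t-edge-connected graph has t edge-disjoint spanning trees. This covers the 6-edge-connected case.

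**Sharpness.** We use the cycle of digons from [7]. Its vertices are vᵢ for i ∈ ℤ/p, with p ≥ 4, and its arcs are eᵢ : vᵢ → vᵢ₊₁ and fᵢ : vᵢ₊₁ → vᵢ. It is 4-edge-connected and has β = p + 1.

The nonzero form λ(z) = z(eᵢ) − z(fᵢ) on Z does not depend on i. The differences at vᵢ are spanned by z(eᵢ) − z(fᵢ₋₁) and z(eᵢ₋₁) − z(fᵢ), whose sum is 2λ. So the span of every independent couple contains λ, and ν ≤ 1. Therefore j ≥ p − 1 > ⌊β/2⌋, and every alternating rotation has at least p boundary cycles. ∎

## 5. Proof of Theorem 4

Let G be connected and 4-regular with an even number p of vertices, so β = p + 1. By Theorem 2, the question is whether some balanced orientation has an alternating rotation of genus p/2, that is, one with two boundary cycles. This is an orientable bi-eulerian embedding, and the problem is in NP.

At each vertex of a balanced orientation, there are two ways to match the entering half-arcs with the leaving half-arcs. Call these *transitions*. In an alternating rotation, the boundary cycles in Y follow one transition, and those in Y′, read backwards, follow the other. Either assignment can be chosen at each vertex.

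So we are asking for an orientation with two directed Euler circuits T₁ and T₂ that use different transitions at every vertex. Call such an orientation *good*.

We reduce from positive 1-in-3 satisfiability, which is NP-complete by a theorem of Schaefer [11, problem LO4]. The input is a list of clauses, each a set of three variables. The question is whether some assignment makes exactly one variable of each clause true.

First introduce a new variable a. For every original variable x, add a clause {x, a, x̂}, where x̂ is new. This preserves satisfiability, since we can take a false and x̂ opposite to x. Now any two clauses are joined by a chain of clauses in which consecutive ones share a variable. Let there be m clauses in all.

**Construction.** The graph G₀ has vertices sᵢ and tᵢ for i ∈ ℤ/m. Join sᵢ to tᵢ by three edges, labelled with the variables of clause i. Join tᵢ to sᵢ₊₁ by one edge. Call the direction sᵢ → tᵢ → sᵢ₊₁ *forward*.

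To *zip* two labelled edges, subdivide each with four consecutive new vertices, and identify the two lists of four in forward order. This creates a chain of digons. Such chains appear as obstructions to bi-eulerian embeddings in [7].

For each variable, list the edges labelled with it, and zip each consecutive pair. Two zips on the same edge are placed on disjoint segments of it. Call the result G. It is 4-regular, of even order and of polynomial size. Each labelled edge has become a path, which we call a *strand*.

**G is 4-edge-connected.** Suppose some cut has fewer than four edges. The vertices sᵢ and tᵢ are joined by four edge-disjoint paths, so they lie on the same side.

If all sᵢ and tᵢ lie on one side, the other side contains a zip vertex. Its two strands each cross the cut at least twice, a contradiction.

Otherwise, at least two edges tᵢsᵢ₊₁ cross the cut. Also some zip joins two clauses on opposite sides, so one of its two strands crosses the cut at least twice. This is again a contradiction.

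**A good orientation gives an assignment.** A zip with vertices u₁, …, u₄ has five pairs of edges: one before u₁, three between consecutive vertices, and one after u₄. By balance, the net number of forward arcs is the same in all five pairs.

Suppose this number is zero. Then at each u_l one of the two transitions *turns back*: it matches the two arcs before u_l with each other, and likewise the two arcs after u_l. At each u_l one of T₁, T₂ turns back, so one circuit turns back at two of the four vertices. The arcs between these two vertices are closed under its transitions. This is impossible for an Euler circuit.

So the ten edges of a zip are all forward or all backward. Thus every strand is a directed path, and strands with the same label have the same direction.

We obtain a balanced orientation of G₀, whose net forward flow is 1 or −1. Reversing all arcs if necessary, we may assume that it is 1. Then exactly one edge of each triple is backward. Declaring a variable true when its strands are backward satisfies every clause.

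**An assignment gives a good orientation.** In G₀, direct the edges of true variables backward and all other edges forward. Each triple has forward arcs f, f′ and a backward arc e. Let T₁ traverse each triple as f, e, f′, and let T₂ traverse it as f′, e, f. These are Euler circuits of G₀ with different transitions at every vertex.

In G, direct each strand like its original edge, and keep these transitions at sᵢ and tᵢ. At zip vertices, let T₁ stay on its strand and let T₂ change strand.

After four changes T₂ is back on its original strand, and its two passages through a zip cover all arcs of that zip. So T₁ and T₂ are Euler circuits of G, and they differ at every vertex. ∎

## 6. Consequence for surfaces

The *least separating genus* of a graph is the least genus of a closed orientable surface in which it embeds as an inclusion-minimal separating set.

Aagaard and Veerman [1, §3] show that a connected graph with a given rotation embeds in this way exactly when its boundary cycles can be properly 2-coloured. The least possible genus is then h + b − 2, which equals β − 1 − h.

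Such a colouring exists exactly when the rotation is alternating for some orientation: direct each edge with the first colour on its left. Theorems 2–4 therefore give the following.

**Corollary 10.** The least separating genus of a connected Eulerian graph with at least one edge is the minimum of j(Γ) over its balanced orientations Γ. It equals ⌊β/2⌋ if the graph is 6-edge-connected. Computing it is NP-hard for 4-regular 4-edge-connected graphs.
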